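\documentclass[12pt]{iopart}
\usepackage{amsfonts}
\begin{document}

\title[Positronium beyond the ladder approximation]{Positronium in hypercritical magnetic field beyond the ladder approximation in QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The leading logarithms of the magnetic field are summed for the electron mass and for the ground level of positronium, with crossed graphs and vacuum polarization included. The crossed graphs, left out of earlier treatments, are as large as the ladder ones and cancel the logarithm of the coupling that controls the ladder result. What remains obeys a parquet equation, whose solution is proved to become singular at a point $\xi_c$ with $2/3\le\xi_c<3/2$. Positronium stays weakly bound up to the hypercritical field $(m^2/e)\exp[(c+o(1))/\alpha]$, where $c=6\pi\xi_c/(3+2\xi_c)$. For $\alpha=1/137$ the leading exponential lies between $10^{172}$ and $10^{281}$, against $10^{28}$ in the bare ladder and $10^{62}$ in the screened ladder approximation. Both masses are found below this field. The accepted exponent of magnetic catalysis is corrected, and a bound independent of any truncation excludes the collapse of the level.
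\end{abstract}

\section{Introduction}

This paper asks, within pure quantum electrodynamics, how strong a constant homogeneous magnetic field $B$ must be for positronium to stop being a weakly bound system. When $B\gg B_0=m^2/e$, the electron and positron occupy the lowest Landau level and move only along the field. Photon exchanges then bring in powers of the large logarithm $L=\ln(B/B_0)$, and the answer depends on which graphs are summed.

Shabad and Usov \cite{SU} solved the ladder Bethe-Salpeter equation with free photon lines. They found that the binding energy cancels the whole rest mass at
\begin{equation}\label{BSU}
B=\frac{B_0}{4}\exp\left\{\frac{\pi^{3/2}}{\sqrt\alpha}+2C_{\rm E}\right\}\simeq1.6\times10^{28}B_0,
\end{equation}
where $C_{\rm E}$ is the Euler constant, and called this the collapse of positronium.

Leung and Wang \cite{LW} objected that the same attraction increases the electron mass, through magnetic catalysis \cite{GMS95}, and that the photon is screened. In their treatment positronium does not collapse but turns into a pseudo-Goldstone boson. This is the present state of the problem. It rests on the screened ladder (improved rainbow) approximation, which was argued to be a consistent truncation in \cite{GMS99,LW06} and was rederived by the renormalization group in \cite{HIO}. To state its predictions, define
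\begin{equation}\label{defs}
\fl \alpha_B=\frac{\alpha}{1-\alpha L/3\pi}=\alpha\left(1+\frac{2\xi}3\right),\qquad
\xi=\frac{\alpha_BL}{2\pi},\qquad \lambda=\ln\frac{\pi}{\alpha_B}-C_{\rm E}.
\end{equation}
The screened rainbow graphs give for the electron mass in the field \cite{KM}, and for the mass generated in the massless theory \cite{GMS99},
\begin{equation}\label{ladder}
m_B=\frac{m}{1-\lambda\xi},\qquad m_{\rm dyn}\sim\sqrt{eB}\,\exp\left\{-\frac{\pi}{\alpha_B\lambda}\right\}.
\end{equation}
Strong binding would thus set in at $\lambda\xi=1$, that is, at $B\simeq10^{62}B_0$.

We show that (\ref{ladder}) is not the leading approximation. Crossed graphs contribute at the same order, and the pole at $\lambda\xi=1$ disappears when they are added. We sum all leading logarithms in the limit $\alpha\to0$ at fixed $\xi$. The electron mass and the mass $M$ of the positronium ground level come out as
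\begin{eqnarray}
m_B=m\left(1+\frac{2\xi}{3}\right)^{-9/4}\exp\{\lambda\xi+\Gamma(\xi)\},\qquad \Gamma(\xi)=\int_0^\xi G(\xi')\,\rmd\xi',\label{mass}\\
M=2m_B\left(1-\frac{\alpha_B^2\nu^2}{8}\right),\qquad \nu+2\ln\nu=\ln\frac{6\pi}{\alpha_B^3}-C_{\rm E}+G(\xi).\label{level}
\end{eqnarray}
Here $G(\xi)=(\pi^2/12)\,\xi+0.851\,\xi^2+\dots$ is a power series with positive coefficients that contains no parameter. We prove that its radius of convergence $\xi_c$ satisfies
\begin{equation}\label{bounds}
\frac23\le\xi_c<\frac32,\qquad \Gamma(\xi)\to\infty\quad{\rm as}\quad\xi\to\xi_c .
\end{equation}
The \textit{hypercritical field}, by which we mean the end of the weakly bound regime, is therefore
\begin{equation}\label{final}
\fl B_{\rm hpcr}=B_0\exp\left\{\frac{c+o(1)}{\alpha}\right\},\qquad c=\frac{6\pi\xi_c}{3+2\xi_c},\qquad \frac{12\pi}{13}\le c<\frac{3\pi}{2}.
\end{equation}
Its exponent is of order $1/\alpha$. The exponent in (\ref{BSU}) is of order $1/\sqrt\alpha$, and the one implied by (\ref{ladder}) is of order $1/(\alpha\ln\alpha^{-1})$.

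The method comes from the theory of metals. Abrikosov \cite{Abr} pointed out that the electron-hole and electron-electron channels must be summed together in the lowest Landau level. Brazovskii \cite{Br} wrote the parquet equation and found its asymptotic pole solution, and Yakovenko \cite{Yak} solved it numerically for a short-range force. Later work includes screened Coulomb forces in semimetals \cite{PS} and more general interactions \cite{MPA}. That equation, (\ref{parquet}) below, is theirs. What is new here, as far as we know, is the reduction of QED to it, the analytic control of its solution for the singular initial condition that QED supplies, and the results (\ref{mass})--(\ref{final}).

As in \cite{SU,LW}, the positronium level means the pole of the electron-positron amplitude without annihilation graphs. Its mixing with the photon is a separate effect \cite{SU86}. We put $\hbar=c=1$ in all dimensional formulae, and $\alpha=e^2/4\pi$.

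In Section 2 we evaluate the first crossed graph and locate the logarithm missed in earlier work. In Section 3 the summation is reduced to the parquet equation by a weak-coupling argument with power-counting estimates of the errors. Section 4 contains an exact analysis of that equation and the proof of (\ref{bounds}). In Section 5 we obtain the positronium level and the hypercritical field, and show that the level cannot reach zero above this field either.

\section{Crossed graphs in the lowest Landau level}

Let $k=(k_3,k_4)$ denote Euclidean longitudinal momenta. Transverse momenta $q$ are measured in units of $\sqrt{eB}$, and $s=q^2/2$. An electron in the lowest level is a two-dimensional Dirac fermion with an internal index, on which the coordinates of the orbit center act, $[X_1,X_2]=\rmi$. It emits a photon through the vertex $\gamma_\mu\rme^{-s/2}T_q$, $\mu=3,4$, where
\begin{equation}\label{T}
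T_q=\rme^{\rmi q\cdot X},\qquad T_pT_q=\rme^{-\rmi p\wedge q/2}\,T_{p+q},\qquad p\wedge q=p_1q_2-p_2q_1 .
\end{equation}
In the gauge of \cite{GMS99} a screened photon line, with its two form factors, equals $\delta_{\mu\nu}$ times
\begin{equation}\label{line}
\alpha_B\,\frac{\rmd^2q}{2\pi}\,\frac{\rme^{-s}}{s+k^2/2eB+(\alpha_B/\pi)\,h(k)\,\rme^{-s}} .
\end{equation}
Here $h\simeq1$ for $k\gg m_B$ and $h\simeq k^2/6m_B^2$ for $k\ll m_B$. The screening mass is $M_\gamma^2=2\alpha_BeB/\pi$. For $m_B\ll k\ll M_\gamma$ the integral of (\ref{line}) over $q$ is $\alpha_B\lambda$.

With $S(k)=(-\rmi\hat k+m_B)/(k^2+m_B^2)$, the one-loop mass operator is, to logarithmic accuracy,
\begin{equation}
\Sigma_1=\alpha_B\lambda\int\frac{\rmd^2k}{(2\pi)^2}\,\gamma_\mu S(k)\gamma_\mu=m_B\lambda\xi .
\end{equation}
The crossed two-loop graph contains the phase $T_pT_qT_{-p}T_{-q}=\rme^{-\rmi p\wedge q}$. Its angular average is $J_0(2\sqrt{st})$, where $s=q^2/2$ and $t=p^2/2$. Write $J_0=1-(1-J_0)$. The screening is immaterial in the second term, so the transverse integrals give
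\begin{equation}\label{gx}
\fl g_\times=\alpha_B^2\left[\lambda^2-\int_0^\infty\!\!\int_0^\infty\frac{\rmd s\,\rmd t}{st}\,\rme^{-s-t}\left(1-J_0(2\sqrt{st})\right)\right]=\alpha_B^2\left(\lambda^2-\frac{\pi^2}{12}\right).
\end{equation}
The double integral is evaluated in (\ref{g1}). At zero external momentum
\begin{equation}
\Sigma_2=-g_\times\int\frac{\rmd^2k_1\rmd^2k_2}{(2\pi)^4}\,\gamma_\mu S(k_1)\gamma_\nu S(k_1+k_2)\gamma_\mu S(k_2)\gamma_\nu .
\end{equation}
In two dimensions $\gamma_\mu\gamma_\nu\gamma_\mu=0$ and $\gamma_\mu\hat a\hat b\gamma_\mu=2\hat b\hat a$. Only the term with the mass in the middle propagator survives, and its numerator is $-4m_Bk_1\cdot k_2$. After the angular integration, with $y_i=k_i^2/m_B^2$,
\begin{equation}\label{S2}
\fl \Sigma_2=-\frac{g_\times m_B}{8\pi^2}\int\frac{\rmd y_1\,\rmd y_2}{(1+y_1)(1+y_2)}\left[\frac{1+y_1+y_2}{\sqrt{(1+y_1+y_2)^2-4y_1y_2}}-1\right].
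\end{equation}
The integral over $y_2$ is elementary:
\begin{equation}
\fl\int_0^\infty\frac{\rmd y_2}{1+y_2}\,[\,\dots]=4\sqrt{\frac{y_1}{y_1+4}}\;{\rm arsinh}\frac{\sqrt{y_1}}{2}\simeq2\ln y_1,\qquad y_1\gg1 .
\end{equation}
The remaining integral is cut off at $\ln y_1\simeq L$ and gives $L^2$. If $m_0$ is the mass parameter of the lowest-level theory, the relation $m_B=m_0+\Sigma_1+\Sigma_2$ becomes
\begin{equation}\label{twoloop}
\frac{m_0}{m_B}=1-\lambda\xi+\frac12\left(\lambda^2-\frac{\pi^2}{12}\right)\xi^2+\dots
\end{equation}

The rainbow approximation keeps only the first two terms. At its pole $\lambda\xi=1$ the third term is close to $1/2$, however small $\alpha$ is.

The integral (\ref{S2}) appears as equation (45) of the longer paper \cite{GMS99}. In equation (43) there it is estimated by one power of $L$, and this estimate is the ground for dropping it. The second power comes from the region $|k_1+k_2|\ll|k_1|$. The identity $\gamma_\mu\gamma_\nu\gamma_\mu=0$ removes the terms without a mass insertion, but the mass operator is itself linear in the mass.

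\section{Derivation of the parquet equation for asymptotically strong magnetic field}

We integrate out momenta in stages, down to a longitudinal scale $\mu$. In this section $\xi$ also denotes the running variable $(\alpha_B/2\pi)\ln(eB/\mu^2)$, which takes the value (\ref{defs}) at $\mu=m$. Changing either end of the range by a power of $\alpha$ changes $\xi$ by $O(\alpha\ln\alpha)$, which is negligible even when multiplied by $\lambda$.

\subsection{Higher Landau levels}

Above the scale $\sqrt{eB}$ the logarithms are those of QED without a field:
\begin{equation}
\frac{\rmd\alpha}{\rmd\ln\mu}=\frac{2\alpha^2}{3\pi},\qquad \frac{\rmd\ln m}{\rmd\ln\mu}=-\frac{3\alpha}{2\pi}.
\end{equation}
The theory of the lowest level therefore starts with the coupling $\alpha_B$ and the mass
\begin{equation}\label{m0}
m_0=m\,(\alpha/\alpha_B)^{9/4}.
\end{equation}
Virtual higher levels also produce four-fermion terms of order $\alpha_B^2$ with no large logarithm, a relative correction $O(\alpha_B)$ to one-photon exchange. The components $A_1,A_2$ do not couple to the current of the lowest level and enter only operators of higher dimension.

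We use the Feynman gauge and divide the remaining photons into soft ones, $s<s_0$, and hard ones, $s>s_0$, with $s_0=\sqrt{\alpha_B}$. The errors below are of order $s_0$ or $\alpha_B/s_0$, up to powers of $\ln\alpha_B$. The parameter $s_0$ drops out of the result.

\subsection{Soft photons}

Screening must be kept in full for soft photons. On the other hand, by (\ref{T}), their vertices commute with one another up to $O(s_0)$. They act on the fermions as an Abelian two-dimensional field and can be removed as in the Schwinger model \cite{Sch}. Write
\begin{equation}
A_\mu=\partial_\mu\vartheta+\epsilon_{\mu\nu}\partial_\nu\varphi,\qquad
\psi=\exp(\rmi e\vartheta+e\gamma_5\varphi)\,\psi' ,
\end{equation}
where $e^2=4\pi\alpha_B$. The soft field disappears from the kinetic term of $\psi'$ and remains in three places.

First, the Jacobian adds the term $M_\gamma^2(\partial_\mu\varphi)^2/2$ to the action. The propagator of $\varphi$ becomes $1/[k^2(k^2+2eBs+M_\gamma^2)]$. That of $\vartheta$ is the same without $M_\gamma^2$.

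Second, a hard vertex shifts the orbit center by a distance of at most the order of the magnetic length. It therefore acquires a factor that depends on $e\nabla_X\vartheta$ and $e\nabla_X\varphi$. The mean square of either gradient is of order
\begin{equation}
\alpha_B\int_{\mu^2}^{eB}\frac{\rmd k^2}{k^2}\int_0^{s_0}\frac{s\,\rmd s}{s}\sim\xi s_0 ,
\end{equation}
so this factor may be replaced by unity. The neglected commutators among soft vertices, including those in closed loops with more than two soft legs, contain the same gradients and are small for the same reason. Thus the soft photons do not take part in the renormalization of the hard interaction.

Third, the mass term becomes $m_0\bar\psi'\exp(2e\gamma_5\varphi)\psi'$. The Gaussian average over modes with $k>\mu$ multiplies it by
\begin{equation}\label{soft}
\fl \exp\{2e^2\langle\varphi^2\rangle\}=\exp\left\{\frac{\alpha_B}{2\pi}\int_{\mu^2}^\infty\frac{\rmd k^2}{k^2}\int_0^{s_0}\frac{\rmd s}{s+\alpha_B/\pi+k^2/2eB}\right\}\simeq\exp\left\{\xi\ln\frac{\pi s_0}{\alpha_B}\right\}.
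\end{equation}
The screening logarithm thus exponentiates, and produces no pole.

\subsection{Hard photons}

For a hard photon each polarization insertion is of relative size $\alpha_B/\pi s\le\sqrt{\alpha_B}$ and may be dropped. At $k^2\ll s_0eB$ the exchange is local in the longitudinal coordinates. In terms of right and left movers it is the Hamiltonian
\begin{equation}\label{H}
H_{\rm int}=2\alpha_B\int\rmd z\int\frac{\rmd^2q}{2\pi}\,u(s)\,(\psi_R^\dagger T_q\psi_R)(\psi_L^\dagger T_{-q}\psi_L),
\end{equation}
with $u=\rme^{-s}/s$ for $s>s_0$ and $u=0$ otherwise.

No other marginal interaction can be generated. Invariance under boosts along the field excludes terms with four right movers or four left movers. The axial symmetry of massless perturbation theory excludes $\psi_R^\dagger\psi_R^\dagger\psi_L\psi_L$. Magnetic translations and rotations leave one function $u(s)$.

Now remove the fermion modes in a shell $\rmd\ell=-\rmd\ln\mu$. An intermediate state with one right and one left mover has the energy denominator $2|k_3|$, so each of the two signs of $k_3$ contributes $\rmd\ell/4\pi$. Two vertices (\ref{H}) with momenta $p$ and $p'$ give two logarithmic graphs. The particle-particle graph has the coefficient $-\rmd\ell/2\pi$, and the particle-hole graph has the coefficient $+\rmd\ell/2\pi$. Their index structures are, respectively,
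\begin{eqnarray}
T_pT_{p'}\otimes T_{-p}T_{-p'}=\rme^{-\rmi p\wedge p'}\,T_{p+p'}\otimes T_{-p-p'},\nonumber\\
T_pT_{p'}\otimes T_{-p'}T_{-p}=T_{p+p'}\otimes T_{-p-p'} .
\end{eqnarray}
A loop formed by two movers of the same kind has no logarithm. Since $\rmd\xi=\alpha_B\rmd\ell/\pi$, we obtain the parquet equation \cite{Br,Yak}
\begin{equation}\label{parquet}
\fl \frac{\partial u}{\partial\xi}=u\circ u,\qquad (u\circ v)(q)=\int\frac{\rmd^2p}{2\pi}\,u(p)\,v(q-p)\,[1-\cos(p\wedge q)] .
\end{equation}
The exchange graph for the mass contains $T_qT_{-q}=1$ and gives
\begin{equation}\label{mflow}
\frac{\rmd\ln m(\mu)}{\rmd\xi}=\int_0^\infty u\,\rmd s .
\end{equation}

Each further loop in the coefficients of these equations brings a factor of order $\alpha_B\int u\,\rmd s$ or $\alpha_B\sup u$. The second of these accounts for closed fermion loops, and hence for the degeneracy of the Landau level. We shall see that both are $O(\sqrt{\alpha_B})$ for every fixed $\xi<\xi_c$.

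The factor $1-\cos(p\wedge q)$ vanishes quadratically at small $p$. One may therefore let $s_0\to0$ in the part of $u$ generated by the flow, and write
\begin{equation}\label{w}
u=u_0+w,\qquad u_0(s)=\frac{\rme^{-s}}{s},\qquad G(\xi)=\int_0^\infty w(s,\xi)\,\rmd s .
\end{equation}
The cut-off matters only in $\int_{s_0}^\infty u_0\,\rmd s\simeq-\ln s_0-C_{\rm E}$. When this is added to the exponent in (\ref{soft}), $s_0$ cancels and $\lambda$ is restored:
\begin{equation}\label{mrun}
m(\mu)=m_0\exp\{\lambda\xi+\Gamma(\xi)\}.
\end{equation}

Two checks are available. With $G=\pi^2\xi/12+\dots$, equation (\ref{mrun}) reproduces the direct calculation (\ref{twoloop}), including the term $\pi^2/12$. Also, if the cosine in (\ref{parquet}) is omitted and all photons are kept in $u$, the integral $U=\int u\,\rmd s$ obeys $U'=U^2$ with $U(0)=\lambda$. Equation (\ref{mflow}) then gives $m_0/(1-\lambda\xi)$. The ladder result is thus exactly what follows from omitting the crossed graphs.

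\section{Singularity of the solution of the parquet equation}

No approximation is made in this section. Integrals over $s$ and $t$ run from $0$ to $\infty$.

\subsection{Expansion in powers of $\xi$}

For radial functions the product (\ref{parquet}) is symmetric, and for any test function $f$
\begin{equation}\label{weak}
\fl \int f\,(u\circ v)\,\rmd s=\int\!\!\int\rmd s\,\rmd t\,u(s)v(t)\int_0^\pi\frac{\rmd\theta}{\pi}\,[1-\cos(z\sin\theta)]\,f(s+t+z\cos\theta),
\end{equation}
where $z=2\sqrt{st}$. In particular
\begin{equation}\label{total}
\int u\circ v\,\rmd s=\int\!\!\int\rmd s\,\rmd t\,u(s)v(t)\,[1-J_0(2\sqrt{st})].
\end{equation}
The perturbation series is
\begin{equation}\label{rec}
\fl w=\sum_{n\ge1}u_n\xi^n,\qquad (n+1)u_{n+1}=\sum_{j=0}^nu_j\circ u_{n-j},\qquad G=\sum_{n\ge1}g_n\xi^n,\quad g_n=\int u_n\rmd s .
\end{equation}
The kernel in (\ref{weak}) is nonnegative, so all $u_n$ are nonnegative. For the same reason the coefficients computed with a cut-off increase to the $u_n$ as $s_0\to0$. We define $\xi_c$ as the radius of convergence of the series for $G$.

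Multiplication by $u_0$ can be made explicit. Write $(u_0\circ v)(s)=\int K(s,t)v(t)\,\rmd t$. The kernel $K$ is symmetric by (\ref{parquet}). A Gaussian integration gives
\begin{equation}\label{gauss}
\rme^{-as}\circ\rme^{-bs}=\frac{\rme^{-abs/(a+b)}}{a+b}\left(1-\rme^{-s/(a+b)}\right).
\end{equation}
Since $u_0=\int_1^\infty\rme^{-as}\rmd a$, we integrate (\ref{gauss}), taken at the argument $t$, over $a$. The substitution $\tau=t(1+b)/(a+b)$ yields
\begin{equation}
\int K(s,t)\,\rme^{-bs}\rmd s=\int_0^t\frac{\rmd\tau}{\tau}\,\rme^{-b(t-\tau)}\,\rme^{-\tau}\left(\rme^{\tau/(1+b)}-1\right).
\end{equation}
Expanding the bracket and inverting the Laplace transform, we find
\begin{equation}\label{K}
\fl K(s,t)=\sum_{j\ge1}\int_0^t\rmd\tau\,\frac{\rme^{-\tau}\tau^{j-1}}{j!}\,\rho_j(s-t+\tau),\qquad \rho_j(x)=\frac{x^{j-1}\rme^{-x}}{(j-1)!},
\end{equation}
with $\rho_j(x)=0$ for $x<0$. The moments of $K$ follow from those of the Poisson and gamma distributions:
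\begin{eqnarray}
\fl \int K\,\rmd s=E(t)\equiv\int_0^t\frac{1-\rme^{-\tau}}{\tau}\,\rmd\tau,\qquad &\int K\,(s-t)\,\rmd s=1-\rme^{-t},\nonumber\\
\fl \int K\,(s-t)^2\rmd s=2t-1+(1+t)\rme^{-t},\qquad &\int K\,(s-t)^4\rmd s\le24t+6t^2 .\label{mom}
\end{eqnarray}
Every moment of $K$ vanishes at least linearly at $t=0$ and grows at most as a power of $t$. By induction, all $u_n$ with $n\ge1$ have finite moments of every order.

Using $\int E(s)\rme^{-as}\rmd s=a^{-1}\ln(1+1/a)$ we get
\begin{equation}\label{g1}
g_1=\int Eu_0\,\rmd s=\int_0^1\frac{\ln(1+a)}{a}\,\rmd a=\frac{\pi^2}{12}.
\end{equation}
In the same way, from (\ref{gauss}),
\begin{equation}
\fl g_2=\int Eu_1\rmd s=\int_0^1\!\!\int_0^1\frac{\rmd a\,\rmd b}{ab}\left[\ln(1+a+b)-\frac{1}{1+ab}\ln\frac{(1+a)(1+b)}{1+ab}\right].
\end{equation}
The bracket is the sum of the three terms
\[
\fl \ln(1+ab),\qquad \frac{ab}{1+ab}\ln\frac{(1+a)(1+b)}{1+ab},\qquad \ln\left[1-\frac{ab}{(1+a)(1+b)}\right].
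\]
The first two contribute $3\zeta(3)/4$ and $3\zeta(3)/8$. Expanding the third, we obtain
\begin{equation}\label{g2}
g_2=\frac98\zeta(3)-\sum_{n\ge1}\frac1n\left(\sum_{j\ge n}\frac{1}{j\,2^j}\right)^2=0.8514\dots
\end{equation}

\subsection{Upper bound for $\xi_c$}

Call a nonnegative function $v$ \textit{admissible} if
\begin{equation}\label{adm}
\left(\int v^2\rmd s\right)^{1/2}\le\frac{1}{\sqrt2}\int v\,\rmd s,\qquad \int Ev\,\rmd s\ge\ln2\int v\,\rmd s .
\end{equation}
Sums and integrals of admissible functions with nonnegative weights are admissible. We show that all $u_n$ with $n\ge1$ are admissible.

The function $\rho_1=\rme^{-s}$ satisfies (\ref{adm}) with equalities. Convolution with a probability distribution on the positive axis does not increase the $L^2$ norm. It does not decrease the mean of the increasing function $E$ either. So each $\rho_j$ shifted to the right is admissible. By (\ref{K}), $u_0\circ v$ is admissible for every $v\ge0$ with $\int Ev\,\rmd s<\infty$.

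Next let $v$ and $v'$ be admissible, each with unit integral. The Hankel transform with the kernel $J_0(2\sqrt{st})$ is unitary on $L^2(0,\infty)$. Hence (\ref{total}) gives
\begin{equation}\label{half}
\int v\circ v'\,\rmd s\ge1-\|v\|_2\|v'\|_2\ge\frac12 .
\end{equation}
In (\ref{weak}) replace $\theta$ by the variable $r=s+t+z\cos\theta$. Then $|\rmd r|=\Delta\,\rmd\theta$ with $\Delta=z\sin\theta$, and
\begin{equation}
(v\circ v')(r)\le\max_{\Delta>0}\frac{1-\cos\Delta}{\pi\Delta}<\frac{0.73}{\pi}<\frac14 .
\end{equation}
So $v\circ v'$ nowhere exceeds one half of its own integral. This implies the first condition in (\ref{adm}). It also implies that the mean of $E$ is at least $\frac12\int_0^2E\,\rmd s=0.75\dots>\ln2$, which is the second. Induction in (\ref{rec}) completes the argument.

Since $\rho_j\le1$, the same induction gives $u_n\le g_n$. Therefore $0\le w\le G(\xi)$, and both parameters that controlled the higher loops in Subsection 3.3 are indeed small for $\xi<\xi_c$.

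For $0\le\xi<\xi_c$ we have $G'=g_1+2\int Ew\,\rmd s+\int w\circ w\,\rmd s$. We use (\ref{half}) in the last term. In the middle term we use the exact value $g_2$ for $u_1$ and (\ref{adm}) for the other $u_n$. With $y=G+2\ln2$ this gives
\begin{equation}
\fl y'\ge\frac{y^2}{2}+g_1-2\ln^22+2(g_2-g_1\ln2)\,\xi\ge\frac{y^2}{2}-0.139+0.562\,\xi .
\end{equation}
Thus $y'\ge y^2/2$ for $\xi\ge1/2$. If $\xi_c>1/2$, then $y(1/2)\ge2\ln2+g_1/2+g_2/4>2.01$, and
\begin{equation}
\xi_c\le\frac12+\frac{2}{y(1/2)}<\frac32 .
\end{equation}

\subsection{Lower bound for $\xi_c$}

Let $w_N$ be the sum of the first $N$ terms of the series for $w$. By positivity, for $\xi\ge0$,
\begin{equation}\label{sub}
\partial_\xi w_N\le u_1+2u_0\circ w_N+w_N\circ w_N .
\end{equation}
The operator $K$ grows as $\ln s$ at large $s$. We compensate this by a weight whose power decreases along the flow, a device familiar from estimates of the Cauchy-Kovalevskaya type:
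\begin{equation}
F(\xi)=\int f_\beta\,w_N\,\rmd s,\qquad f_\beta(s)=(1+s)^\beta,\qquad \frac{\rmd\beta}{\rmd\xi}=-2 .
\end{equation}
We estimate the three terms in (\ref{sub}) for $0\le\beta\le2$.

\textit{The linear term.} Put $x=(s-t)/(1+t)>-1$ and $\beta_+=\max(\beta-1,0)$. Then
\[
f_\beta(s)/f_\beta(t)=(1+x)^\beta\le1+\beta x+\beta_+x^2 .
\]
For $\beta\le1$ this is the Bernoulli inequality. For $1\le\beta\le2$ it follows from convexity in $\beta$. With (\ref{mom}) we get
\begin{equation}
\frac{1}{f_\beta(t)}\int K(s,t)f_\beta(s)\,\rmd s\le E(t)+\frac{1-\rme^{-t}}{1+t}+\frac{3t\,\beta_+}{(1+t)^2}.
\end{equation}
Now $E(t)=C_{\rm E}+\ln t+E_1(t)$, where the exponential integral obeys $E_1(t)<\rme^{-t}\ln(1+1/t)$ (see \cite{AS}, 5.1.20). Also $1/(1+t)<\ln(1+1/t)$. Therefore
\begin{equation}\label{lin}
\int K(s,t)f_\beta(s)\,\rmd s\le f_\beta(t)\left[\ln(1+t)+C_{\rm E}+\frac34\beta_+\right].
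\end{equation}
In $F'$ the logarithm is cancelled by the derivative of the weight.

\textit{The quadratic term.} Denote by $\langle\cdot\rangle$ the average over $\theta$ with the normalized weight $1-\cos(z\sin\theta)$. Since $\langle\cos\theta\rangle=0$,
\[
\langle f_2(s+t+z\cos\theta)\rangle=(1+s+t)^2+4st\langle\cos^2\theta\rangle .
\]
This is at most $f_2(s)f_2(t)$ provided that $\langle\cos^2\theta\rangle\le(1+s+t)/2$. The condition is obvious for $s+t\ge1$. For $s+t<1$ we have $z<1$, so the weight decreases with $\cos^2\theta$ and $\langle\cos^2\theta\rangle\le1/2$. Jensen's inequality extends the bound to all $\beta\le2$. As $1-J_0<1.41$, we conclude from (\ref{weak}) that $\int f_\beta\,(w_N\circ w_N)\,\rmd s\le1.41F^2$.

\textit{The source.} The function $\sigma(\beta)=\int f_\beta u_1\rmd s$ is increasing and logarithmically convex. From (\ref{mom}), $\int su_1\rmd s=2\ln2$ and $\int s^2u_1\rmd s=4$. Hence
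\begin{equation}\label{sig}
\sigma(0)<0.8225,\qquad\sigma(1)<2.2088,\qquad\sigma(2)<7.5951 .
\end{equation}

Collecting the three estimates we obtain, for every $N$,
\begin{equation}\label{ric}
F'\le\sigma(\beta)+b(\beta)F+1.41F^2,\qquad b(\beta)=2C_{\rm E}+\frac32\beta_+ .
\end{equation}
Take $\beta=4/3-2\xi$, and divide the interval $0\le\xi\le2/3$ into four steps of length $1/6$. On each step replace $\sigma$ and $b$ by constants that bound them from above, using (\ref{sig}) and logarithmic convexity. The Riccati equation with constant coefficients maps the initial value $F$ to
\begin{equation}
\fl \frac{F+T(\sigma+bF/2)}{1-T(1.41F+b/2)},\qquad T=\frac{\tan(\Omega/6)}{\Omega},\qquad\Omega^2=1.41\sigma-\frac{b^2}{4},
\end{equation}
as long as the denominator is positive. Starting from $F(0)=0$ we find:
\begin{center}
\begin{tabular}{ccccc}
\hline
end of step & $\sigma$ & $b$ & $T$ & bound on $F$\\
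\hline
$1/6$ & 3.34 & 1.66 & 0.1732 & 0.68\\
$1/3$ & 2.21 & 1.16 & 0.1711 & 1.53\\
$1/2$ & 1.59 & 1.16 & 0.1697 & 3.65\\
$2/3$ & 1.15 & 1.16 & 0.1687 & 130\\
\hline
\end{tabular}
\end{center}
At $\xi=2/3$ we have $\beta=0$, and $F$ is the $N$-th partial sum of $G$. These sums are bounded uniformly in $N$, so $\xi_c\ge2/3$.

\subsection{Divergence at $\xi_c$}

Suppose that $\Gamma(\xi_c)$ were finite. Take $\beta=4-2\xi$, which stays between 1 and 4 for $\xi\le\xi_c$. Below, $C$ denotes constants independent of $N$.

In this range $(1+x)^\beta\le1+\beta x+C(x^2+x^4)$. By (\ref{mom}), the bound (\ref{lin}) remains true with a larger constant. In (\ref{weak}) we have $s+t+z\cos\theta\le2(s+t)$, so $f_\beta$ at this argument is at most $C[f_\beta(s)+f_\beta(t)]$. It follows that
\begin{equation}
F'\le C\,(1+F+GF),\qquad 0\le\xi<\xi_c .
\end{equation}
By Gronwall's inequality, $\int(1+s)\,w_N\,\rmd s$ is then bounded at $\xi=\xi_c$, uniformly in $N$. Now apply (\ref{ric}) from the point $\xi_c$ on, with $\beta=1-2(\xi-\xi_c)$. It bounds the partial sums of $G$ on an interval beyond $\xi_c$, which contradicts the definition of $\xi_c$. Hence $\Gamma$, and with it $G$, tends to infinity as $\xi\to\xi_c$. This completes the proof of (\ref{bounds}).

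\section{Positronium in an exponentially strong magnetic field}

\subsection{Electron mass and the ground level}

The flow stops at $\mu\sim m_B$. For $\xi<\xi_c$ the ratio $m_B/m$ is only a power of $\alpha$, so $\xi$ may be taken from (\ref{defs}). Equations (\ref{m0}) and (\ref{mrun}) then give (\ref{mass}), with a relative error that vanishes as $\alpha\to0$.

At this scale there remain massive particles with the weak contact interaction (\ref{H}), together with soft photons. Consider a pair with zero total transverse momentum, whose orbit centers coincide. On it $T_q\otimes T_{-q}$ acts as unity, and the contact term is an attraction of strength $\alpha_B\int u\,\rmd s$. Soft exchange is given by (\ref{line}), where $h(k)$ must now be kept. For $k\ll M_\gamma$ the sum is a one-dimensional potential with the Fourier transform $-W(k)$, where
\begin{equation}\label{W}
W(k)=\alpha_B\left[\lambda+G(\xi)-\ln h(k)\right].
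\end{equation}
Since $W\ll1$, the relative motion is nonrelativistic, with the reduced mass $m_B/2$.

Write $W(k)=W(2\kappa)+\delta W(k)$, and fix $\kappa$ by $\kappa=m_BW(2\kappa)/2$. The constant part is a $\delta$-well with the wave function $\sqrt\kappa\,\rme^{-\kappa|z|}$ and the binding energy $\kappa^2/m_B$. For $k\ll m_B$ the remainder is $\delta W=-\alpha_B\ln(k^2/4\kappa^2)$. Its first-order contribution vanishes, because
\[
\int_{-\infty}^\infty\frac{\ln(k^2/4\kappa^2)}{k^2+4\kappa^2}\,\rmd k=0 .
\]
Put $W(2\kappa)=\alpha_B\nu$. The second-order contribution is then of relative size $1/\nu^2$. Inserting $h(2\kappa)=\alpha_B^2\nu^2/6$ into (\ref{W}) we arrive at (\ref{level}), with an error $O(1/\nu)$ in $\nu$.

As a check, take a static proton, with $G=0$ and $\alpha_B=\alpha$. The same steps give $\nu+2\ln\nu=\ln(3\pi/2\alpha^3)-C_{\rm E}$ and the binding energy $m\alpha^2\nu^2/2\simeq1.6$~keV. The known limiting value for hydrogen in the screened potential is 1.7~keV \cite{MV}.

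For $\alpha=1/137$ the field (\ref{BSU}) corresponds to $\xi=0.079$. There $m_B\simeq1.4m$, and the mass defect is about $10^{-3}$ of $2m_B$. The pole of (\ref{ladder}) corresponds to $\xi=0.186$. There $m_B\simeq2.1m$, and the relative mass defect is again about $10^{-3}$. Nothing singular happens at either field.

\subsection{Hypercritical field}

By (\ref{level}), the relative mass defect tends to zero with $\alpha$ for every fixed $\xi<\xi_c$. As $\xi\to\xi_c$, both the attraction (\ref{W}) and the factor $\rme^{\Gamma}$ in the electron mass grow without bound, and the weakly bound regime ends. Solving (\ref{defs}) for the field, we have
\begin{equation}
\ln\frac{B}{B_0}=\frac{6\pi\xi}{\alpha\,(3+2\xi)} .
\end{equation}
Together with (\ref{bounds}) this gives (\ref{final}). For $\alpha=1/137$ the factor $\rme^{c/\alpha}$ lies between $10^{172}$ and $10^{281}$.

The upper bound on $\xi_c$ has a physical meaning. It gives $\alpha_B<2\alpha$ at the hypercritical field. This field thus lies far below the Landau pole $B_0\rme^{3\pi/\alpha}\simeq10^{561}B_0$, in a region where QED is still consistent.

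For $B>B_{\rm hpcr}$, and for any $B$ in the massless theory, the flow reaches its singularity before the mass can stop it. This happens at the scale
\begin{equation}\label{muc}
\mu_c=\sqrt{eB}\,\exp\left\{-\frac{\pi\xi_c+o(1)}{\alpha_B}\right\}.
\end{equation}
At all scales with $\xi<\xi_c$ the interaction is weak and the running mass (\ref{mrun}) is proportional to $m$. In particular, no mass is generated at the scale $m_{\rm dyn}$ of (\ref{ladder}). The exponent of magnetic catalysis contains no $\ln\alpha$, and it exceeds the accepted one by the factor $\xi_c\lambda$.

It is natural to identify $\mu_c$ with the dynamical mass and to expect that positronium becomes a pseudo-Goldstone boson above $B_{\rm hpcr}$, as proposed in \cite{LW}. These are statements about strong coupling, and we do not derive them.

\subsection{Absence of collapse}

Although the summation stops at $B_{\rm hpcr}$, collapse can be excluded beyond it. We apply the argument of Vafa and Witten \cite{VW}, which was used for mesons in a magnetic field in \cite{HY}.

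Take Euclidean QED with a gauge-invariant regularization at a scale $\Lambda\gg\sqrt{eB}$, with a real photon action, Pauli-Villars fields, and a bare mass $m_\Lambda>0$. The operator $\hat D$, which contains both the external and the quantum field, is antihermitian. Its nonzero eigenvalues come in pairs of opposite sign. The fermion determinant is therefore positive, and so is the weight of each photon configuration.

For a unit vector $n$ and $0<\kappa<m_\Lambda$,
\begin{equation}
\rme^{\kappa n\cdot x}(\hat D+m_\Lambda)\,\rme^{-\kappa n\cdot x}=\hat D+m_\Lambda-\kappa\hat n .
\end{equation}
The Hermitian part of the right-hand side is at least $m_\Lambda-\kappa$. The norm of its inverse is thus at most $1/(m_\Lambda-\kappa)$, whatever the field.

Smear the fermion fields with square-integrable functions supported in a ball of radius $r$, attaching Wilson lines to its center. The lines are pure phases and do not change the norms of these functions. Choose $n$ along the separation $x$ of two such balls. The smeared propagator is then bounded by ${\rm const}\cdot\rme^{-\kappa(|x|-2r)}$, with a constant independent of the photon configuration.

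The correlator of two gauge-invariant pair operators, without annihilation graphs, is an average of products of two such propagators with a positive weight. It decreases at least as $\rme^{-2\kappa|x|}$. Its Fourier transform is consequently analytic for $|{\rm Im}\,P|<2m_\Lambda$. By boost invariance there is no pole with $P_0^2-P_3^2<4m_\Lambda^2$.

Finally, take $\Lambda^2$ larger than $eB$ by a fixed power of $1/\alpha$. Then $m_\Lambda$ coincides with (\ref{m0}) to leading order, and
\begin{equation}\label{nocol}
M\ge2m\left(1-\frac{\alpha}{3\pi}\ln\frac{B}{B_0}\right)^{9/4}[1+o(1)] .
\end{equation}
This holds for all $B\gg B_0$ for which $\alpha_B\ll1$. It excludes both the level with zero energy and the levels with space-like momentum discussed in \cite{SU}. Unlike the argument of \cite{LW}, it uses no truncation of the Schwinger-Dyson or Bethe-Salpeter equations.

\section{Conclusion}

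In Section 2 we found that the crossed two-loop graph carries two powers of the large logarithm, so that the screened ladder approximation fails at leading order. In Section 3 the full leading-logarithmic series was reduced to an exponential factor from soft photons and a parquet equation for hard ones. In Section 4 we proved that the solution of this equation is regular up to a point $\xi_c$ between $2/3$ and $3/2$ and diverges there.

These results give the electron mass (\ref{mass}), the positronium level (\ref{level}) and the hypercritical field (\ref{final}). For the physical coupling this field exceeds the earlier values by more than a hundred orders of magnitude. They also replace the accepted scale of magnetic catalysis by (\ref{muc}). At the hypercritical field positronium ceases to be weakly bound, but by (\ref{nocol}) it does not collapse.

The constant $\xi_c$ is defined exactly by the recursion (\ref{rec}), but we have only bounded it. The prefactor in (\ref{final}) and the spectrum above the hypercritical field remain to be found.

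\end{document}
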